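\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\sign}{sign}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\def\Ac{{\cal A}}
\def\Cc{{\cal C}}
\def\Hc{{\cal H}}
\def\Mc{{\cal M}}
\def\Qb{{\mathbb Q}}
\def\Rb{{\mathbb R}}
\def\Zb{{\mathbb Z}}
\def\Pb{{\mathbb P}}
\def\Bb{{\mathbf B}}
\def\cb{{\mathbf b}}
\def\a{\alpha}
\def\b{\beta}
\def\g{\gamma}
\def\d{\delta}
\def\G{\Gamma}
\def\s{\sigma}
\def\lb{\lambda}
\def\om{\omega}
\def\ot{\otimes}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title{\bf A Short Proof of the Hopf Symmetry\\ of Modular Hecke Algebras}
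\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Connes and Moscovici on the action
of the Hopf algebra $\Hc_1$ on modular Hecke algebras. Once smooth
coefficients are allowed, the generator $\d_1$ becomes the commutator with
the nonholomorphic Eisenstein series of weight $2$. The Hopf action, the
innerness of the Schwarzian and the extension of the first Rankin-Cohen
bracket then reduce to one identity each. We also prove the two companion
theorems on the Euler class. The arithmetic one is obtained from finite sums
of Bernoulli functions, without any use of modular forms.
\end{abstract}

\section*{Introduction}

The purpose of this note is to simplify the proof of the main theorem
of~\cite{CM1}. In that paper Connes and Moscovici attach to each congruence
subgroup $\G$ an algebra $\Ac(\G)$ of Hecke operators whose coefficients are
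modular forms. Their Theorem 12 says that the Hopf algebra $\Hc_1$ of
codimension $1$ foliations~\cite{CM0} acts on $\Ac(\G)$, that the Schwarzian
acts by the inner derivation attached to $-E_4/72$, that the transverse
fundamental class extends the first Rankin-Cohen bracket, and that the
cuspidal ideal is stable. Their Theorems 16 and 17 complete the picture by
relating the Godbillon-Vey class $\d_1$ to the Euler class. We prove all
three.
\medskip

\noindent The proof in~\cite{CM1} is guided by an analogy with foliations.
It constructs the action on an auxiliary crossed product, rewrites it in a
new coordinate given by an Eichler integral of $\eta^4$, applies the chain
rule for the Schwarzian derivative, and then carries the verification over
to $\Ac(\G)$. The theorem is surveyed in~\cite{RTY}, and the action is
extended to quasimodular coefficients in~\cite{Ba}.
\medskip

\noindent We proceed instead by enlarging $\Ac(\G)$ to the algebra
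$\Ac^\infty(\G)$ of Hecke operators with smooth coefficients. The Maass
operator $D$ is a derivation of $\Ac^\infty(\G)$, the nonholomorphic
Eisenstein series $\xi$ of weight $2$ is an \emph{element} of it, and the
generators $X$ and $\d_1$ of $\Hc_1$ act by
\[
 X(a) = D(a)-\xi\,Y(a), \qquad \d_1(a) = a\,\xi-\xi\,a ,
\]
where $Y$ is the grading. The covariance of these operators is now
automatic, the coproduct of $X$ is the Leibniz rule for $D$ and $Y$, and the
fundamental class is $D\ot Y-Y\ot D$. No crossed product, change of
coordinate or Schwarzian calculus is needed.
\medskip

\noindent The ingredients are known. On modular forms, the expressions of
$X$ and of the cocycle defining $\d_1$ through $D$ and $\xi$ appear
in~\cite[\S 4]{CM1}, where they are introduced after the main theorem, for
the study of the Euler class. The formulae above have the shape of the inner
perturbations of an already given action in~\cite[Prop.~11]{CM1}
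and~\cite[\S 2]{CM2}, which go back to Zagier's gauge
transformations~\cite{Za} and are known to preserve the first bracket. For
foliations, innerness of the Schwarzian is related to invariant connections
in~\cite{BTY}. What we add is the observation that in $\Ac^\infty(\G)$ the
action is itself a perturbation of one with $\d_1=0$, and that this proves
the whole theorem.
\medskip

\noindent Theorem 17 of~\cite{CM1} represents the rational Euler class by an
explicit combination $\rho$ of generalized Dedekind sums. Its proof relies on
Hecke's Eisenstein series of weight $2$ and arbitrary level, on their
distribution relations, and on Stevens' evaluation of their
periods~\cite{St}. The sequel~\cite{CM3} takes over this evaluation and
compares the period cocycle with the Petersson-Asai cocycle, by means of an
extended Rademacher function. We obtain a comparison of the same kind
directly from the finite sums defining $\rho$. For $\SL(2,\Zb)$, the link
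between Dedekind sums, ideal triangles and the Euler class is classical,
see~\cite{As,BG,KM}; cocycles on $\GL(2,\Qb)$ built from Bernoulli functions
occur in~\cite{Sc,So}. Our tool is the three-term reciprocity law of
Rademacher and Pommersheim~\cite{Ra,Po}, which we prove in the form needed.
For Theorem 16 we keep the argument of~\cite{CM1} by Stokes' formula,
applying it to a complex form so as to treat the imaginary part at the same
time.
\medskip

\noindent Section 1 introduces $\Ac^\infty(\G)$, $D$ and $\xi$. Section 2
proves the main theorem. Section 3 treats the Euler class. Appendix A proves
the reciprocity law, and Appendix B identifies $\rho$ with the regularized
period cocycle from which it arose in~\cite{CM1}, without appeal
to~\cite{St}.

\tableofcontents

\section{Hecke Algebras with Smooth Coefficients}

Let $z=x+iy$ be the coordinate on the upper half-plane $H$, and put
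\[
 q=e^{2\pi i z}, \qquad
 \partial=\frac{1}{2\pi i}\,\frac{\partial}{\partial z}, \qquad
 G=\GL^+(2,\Qb), \qquad \G(1)=\SL(2,\Zb).
\]
Since $\G(1)$ is transitive on $\Pb^1(\Qb)$, we have $G=\G(1)B$, where $B$ is
the upper triangular subgroup. We use two classical
facts~\cite[Chap.~VII]{Se}: the product $\Delta=q\prod_{n\ge1}(1-q^n)^{24}$
is a modular form of weight $12$ for $\G(1)$, and the forms of weight $4$
for $\G(1)$ are the multiples of $E_4=1+240q+\cdots$. We set
$E_2=\partial\Delta/\Delta=1-24q-\cdots$.
\medskip

\noindent Let $\Cc=\bigoplus_{k\ge0}\Cc_k$ be the commutative graded algebra
in which each $\Cc_k$ is a copy of $C^\infty(H)$. The group $\GL^+(2,\Rb)$
acts on it by the automorphisms
\[
 f|\a=(\det\a)^{k/2}\,(cz+d)^{-k}\,f\circ\a ,
 \qquad f\in\Cc_k,\quad \a=\begin{pmatrix}a&b\\c&d\end{pmatrix}.
\]
A holomorphic $f\in\Cc_k$ is a modular form if, for some $N$, it is fixed by
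the principal congruence subgroup $\G(N)$ and every $f|\s$, $\s\in\G(1)$, is
a power series in $q^{1/N}$. It is a cusp form if these series have no
constant term. The modular forms span a $G$-stable subalgebra
$\Mc\subset\Cc$, and the cusp forms span a $G$-stable ideal
$\Mc^0\subset\Mc$.
\bigskip

\noindent\textbf{Definition}. For a congruence subgroup $\G\subset\G(1)$,
let $\Ac^\infty(\G)$ be the space of finitely supported maps
$a:\G\backslash G\to\Cc$, $\G\a\mapsto a_\a$, such that $a_{\a\g}=a_\a|\g$
for all $\g\in\G$, with the product
\begin{equation}\label{prod}
 (ab)_\a=\sum_{\b\in\G\backslash G} a_\b\cdot b_{\a\b^{-1}}|\b .
\end{equation}
The maps with values in $\Mc$ form the \textit{modular Hecke algebra}
$\Ac(\G)$, and those with values in $\Mc^0$ form its \textit{cuspidal ideal}
$\Ac^0(\G)$.
\bigskip

\noindent The covariance of $b$ makes each term of (\ref{prod}) depend only
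on $\G\b$, and the substitution $\b\mapsto\b\g$ shows that $ab$ is covariant.
The product is associative, since both $((ab)c)_\a$ and $(a(bc))_\a$ are
equal to
\[
 \sum_{\b,\b'} a_\b\cdot b_{\b'}|\b\cdot c_{\a(\b'\b)^{-1}}|\b'\b ,
\]
with $\b,\b'$ running over representatives of $\G\backslash G$. We regard a
$\G$-invariant $f\in\Cc$ as the element of $\Ac^\infty(\G)$ with value $f$ on
the coset $\G$ and $0$ elsewhere. Then
\begin{equation}\label{lr}
 (fa)_\a=f\cdot a_\a, \qquad [a,f]_\a=(f|\a-f)\cdot a_\a .
\end{equation}

\noindent Let $Y$ be multiplication by $k/2$ on $\Cc_k$. The Ramanujan and
Maass operators
\[
 X=\partial-\frac{E_2}{6}\,Y, \qquad D=\partial-\frac{1}{2\pi y}\,Y ,
\]
viewed as maps $\Cc_k\to\Cc_{k+2}$, are derivations of $\Cc$, as is $Y$.
Finally, for $\a\in\GL^+(2,\Rb)$, define $\xi,\mu_\a\in\Cc_2$ and
$\om_4\in\Mc_4$ by
\[
 \xi=\frac{E_2}{6}-\frac{1}{2\pi y}, \qquad
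 \mu_\a=\frac16\,\partial\log\frac{\Delta|\a}{\Delta}, \qquad
 \om_4=-\frac{E_4}{72}.
\]
The next two lemmas collect the classical properties of these objects.

\begin{lemma}\label{maass}
The derivation $D$ commutes with $\GL^+(2,\Rb)$, the element $\xi$ is fixed
by $\G(1)$, and
\begin{equation}\label{three}
 X=D-\xi\,Y, \qquad \mu_\a=\xi|\a-\xi, \qquad D\xi-\tfrac12\,\xi^2=\om_4 .
\end{equation}
\end{lemma}

\begin{proof}
For $f\in\Cc_k$ one has $Df=y^{-k}\partial(y^kf)$ and
\[
 y^k\cdot f|\a=(\det\a)^{-k/2}\,(c\bar z+d)^k\,(y^kf)\circ\a .
\]
Apply $y^{-k}\partial$ to this equality. As $\partial$ kills $c\bar z+d$ and
$\a'(z)=\det\a/(cz+d)^2$, the result is $D(f|\a)=(Df)|\a$.

Since $6\xi=D\Delta/\Delta$, it follows that
$6\,\xi|\a=D(\Delta|\a)/(\Delta|\a)$. This gives the invariance of $\xi$ and
the second identity. The first is immediate. For the third, put $p=E_2/6$
and $t=-1/(2\pi y)$. Then $\partial t=-t^2/2$, so that
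\begin{equation}\label{ric}
 D\xi-\tfrac12\,\xi^2=\partial(p+t)+t(p+t)-\tfrac12(p+t)^2
 =\partial p-\tfrac12\,p^2 .
\end{equation}
The left side is $\G(1)$-invariant of weight $4$, and the right side is a
power series in $q$ with constant term $-1/72$. Hence both equal $\om_4$.
\end{proof}

\begin{lemma}\label{hol}
The operator $X$ preserves $\Mc$ and $\Mc^0$, and $\mu_\a\in\Mc_2$ for all
$\a\in G$.
\end{lemma}

\begin{proof}
By Lemma \ref{maass}, $X$ commutes with $\G(1)$. It also preserves the power
series in $q^{1/N}$, and those without constant term. This proves the first
claim.

The function $\mu_\a$ is holomorphic, and by (\ref{three})
$\mu_{\s'\a\s}=\mu_\a|\s$ for $\s,\s'\in\G(1)$. So $\mu_\a$ is fixed by the
congruence subgroup $\G(1)\cap\a^{-1}\G(1)\a$. Moreover, as $G=\G(1)B$, each
$\mu_\a|\s$ has the form
\begin{equation}\label{mub}
 \mu_\b=\frac16\Bigl(\frac ad\,E_2\Bigl(\frac{az+b}{d}\Bigr)-E_2(z)\Bigr),
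 \qquad \b=\begin{pmatrix}a&b\\0&d\end{pmatrix}\in B,
\end{equation}
which is bounded as $y\to\infty$.
\end{proof}

\section{The Hopf Symmetry}

The algebra $\Hc_1$ is generated by $X$, $Y$ and $\d_n$, $n\ge1$, subject to
\begin{equation}\label{rel}
 [Y,X]=X,\quad [Y,\d_n]=n\,\d_n,\quad [X,\d_n]=\d_{n+1},\quad [\d_m,\d_n]=0 .
\end{equation}
Its counit $\varepsilon$ kills the generators, the elements $Y$ and $\d_1$
are primitive, and the coproduct of $X$ is $X\ot1+1\ot X+\d_1\ot Y$. A
\textit{Hopf action} on an algebra is a module structure for which
$h(1)=\varepsilon(h)1$ and $h(ab)=\sum h_{(1)}(a)\,h_{(2)}(b)$. The elements
$h$ obeying these two rules form a subalgebra, so it suffices to test them on
$X$, $Y$ and $\d_1$. The Schwarzian and the transverse fundamental class are
represented by
\[
 \d_2'=\d_2-\tfrac12\,\d_1^2, \qquad F=X\ot Y-Y\ot X-\d_1Y\ot Y .
\]
A Hopf action turns $F$ into the Hochschild cochain
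\[
 \chi(F)(a,b)=X(a)\,Y(b)-Y(a)\,X(b)-\d_1(Y(a))\,Y(b).
\]
As in~\cite{CM1}, we normalize the first Rankin-Cohen bracket by
\begin{equation}\label{rc}
 \{f,g\}_1=\partial f\cdot Yg-Yf\cdot\partial g=Df\cdot Yg-Yf\cdot Dg .
\end{equation}
We can now prove~\cite[Theorem 12]{CM1}.

\begin{theorem}[Connes-Moscovici]\label{main}
The following hold for every congruence subgroup $\G$.
\begin{itemize}
\item[$1^0$.] There is a Hopf action of $\Hc_1$ on $\Ac(\G)$ with
\begin{equation}\label{act}
 X(a)_\a=X(a_\a),\quad Y(a)_\a=Y(a_\a),\quad
 \d_n(a)_\a=X^{n-1}(\mu_\a)\cdot a_\a .
\end{equation}
\item[$2^0$.] One has $\d_2'(a)=[a,\om_4]$ for all $a\in\Ac(\G)$, where
$\om_4=-E_4/72\in\Ac(\G)$.
\item[$3^0$.] The cochain $\chi(F)$ is a Hochschild $2$-cocycle on $\Ac(\G)$.
It extends the first Rankin-Cohen bracket in the same way as (\ref{prod})
extends the product of forms:
\begin{equation}\label{ext}
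 \chi(F)(a,b)_\a=\sum_{\b\in\G\backslash G}\{a_\b,\ b_{\a\b^{-1}}|\b\}_1 .
\end{equation}
\item[$4^0$.] The action of $\Hc_1$ maps $\Ac^0(\G)$ into itself.
\end{itemize}
\end{theorem}

\begin{proof}
Since $D$ and $Y$ are derivations of $\Cc$ commuting with $G$, they act,
coefficient by coefficient, as derivations of $\Ac^\infty(\G)$. Since $\xi$
is $\G$-invariant, it belongs to $\Ac^\infty(\G)$. We may therefore define
operators on $\Ac^\infty(\G)$ by
\begin{equation}\label{def}
 X(a)=D(a)-\xi\,Y(a), \qquad \d_1(a)=[a,\xi], \qquad \d_{n+1}=[X,\d_n].
\end{equation}

\noindent $1^0$ and $4^0$. By (\ref{lr}) and (\ref{three}), $X$ and $\d_1$
are given by (\ref{act}). So is $\d_n$, by induction, because $X$ is a
derivation of $\Cc$. Lemma \ref{hol} then shows that these operators preserve
$\Ac(\G)$ and $\Ac^0(\G)$. The relations (\ref{rel}) hold, since $X$ raises
the weight by $2$ and $\d_n$ multiplies each coefficient by a form of weight
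$2n$. Finally $Y$ and $\d_1$ are derivations, $X(1)=0$, and
\[
 X(ab)-X(a)\,b-a\,X(b)=a\,\xi\,Y(b)-\xi\,a\,Y(b)=\d_1(a)\,Y(b).
\]

\noindent $2^0$. With $\xi'=\xi|\a$, the operator $\d_2'$ multiplies $a_\a$
by
\begin{align*}
 X(\mu_\a)-\tfrac12\,\mu_\a^2
 &=D(\xi'-\xi)-\xi\,(\xi'-\xi)-\tfrac12(\xi'-\xi)^2\\
 &=\bigl(D\xi'-\tfrac12\,\xi'^2\bigr)-\bigl(D\xi-\tfrac12\,\xi^2\bigr)
 \;=\;\om_4|\a-\om_4 .
\end{align*}
By (\ref{lr}) this says that $\d_2'(a)=[a,\om_4]$.
\smallskip

\noindent $3^0$. When (\ref{def}) is inserted into $\chi(F)$, the four terms
containing $\xi$ cancel in pairs, leaving
\[
 \chi(F)(a,b)=D(a)\,Y(b)-Y(a)\,D(b).
\]
This is a difference of cup products of derivations, hence a Hochschild
cocycle. By $1^0$ it restricts to $\Ac(\G)$. Expanding it by (\ref{prod}) and
using (\ref{rc}) gives (\ref{ext}).
\end{proof}
\bigskip

\noindent\textbf{Remark 1.} It is shown in~\cite[Prop.~11]{CM1} that no
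perturbation by a modular form $m$ of weight $2$ can kill the Schwarzian.
There is no conflict with (\ref{def}), because $\xi\notin\Mc$. In our terms
such a perturbation replaces $\xi$ by $\xi-m$, and hence, by (\ref{ric}),
replaces $\om_4$ by $\partial p-\frac12p^2$ with $p=E_2/6-m$. If this
vanished, inspection of the lowest term of the $q$-expansion would give
$p=0$, whereas $E_2$ is not modular.

\section{Dedekind sums and the Euler class}

All groups in this section are discrete and act trivially on the
coefficients. For a function $\varphi$ on a group we write
$\cb\varphi(\g_1,\g_2)=\varphi(\g_1\g_2)-\varphi(\g_1)-\varphi(\g_2)$. For
$P\in H\cup\Pb^1(\Rb)$, the signed hyperbolic area of geodesic triangles
gives the $2$-cocycle
\[
 A_P(\g_1,\g_2)=\frac1{2\pi}\Area(P,\g_1P,\g_1\g_2P)
\]
on $\PGL^+(2,\Rb)$. Its class is independent of $P$: one has
$A_Q-A_P=\cb\varphi$, where $2\pi\varphi(\g)$ is the signed area of the
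quadrilateral $(P,\g P,\g Q,Q)$. The \textit{Euler class}, normalized as in
the proof of~\cite[Theorem 16]{CM1}, is $e=-[A_P]$. It is a rational class,
since $A_\infty$ takes only the values $0$ and $\pm\frac12$.
\medskip

\noindent Two cochains are derived from $\d_1$ in~\cite{CM1}. The first
depends on a point $z_0\in H$:
\[
 \tau(\g_1,\g_2)=\int_{z_0}^{\g_2z_0}\mu_{\g_1}\,dz ,
 \qquad \g_1,\g_2\in\GL^+(2,\Rb).
\]
The second involves the Bernoulli functions on $\Qb/\Zb$, given for $0<t<1$
by $\Bb_1(t)=t-\frac12$ and $\Bb_2(t)=t^2-t+\frac16$, with $\Bb_1(0)=0$ and
$\Bb_2(0)=\frac16$. For $\a$ in the set $M_2^+(\Zb)$ of integral matrices of
positive determinant, let $K_\a$ be the group of rows
$(y_1,y_2)\in(\Qb/\Zb)^2$ annihilated by $\det\a\cdot\a^{-1}$. For coprime
$m,n$ with $n>0$, put
\begin{align*}
 \lb(\a)&=\sum_{K_\a}\Bb_2(y_1),\\
 S_\a\Bigl(\frac mn\Bigr)&=\sum_{K_\a}\ \sum_{j=0}^{n-1}
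 \Bb_1\Bigl(\frac{y_1+j}{n}\Bigr)\,\Bb_1\Bigl(\frac{m(y_1+j)}{n}+y_2\Bigr).
\end{align*}
For $\g_1,\g_2\in M_2^+(\Zb)$ with
$\g_2=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$, the
formulae of~\cite[Theorem 17]{CM1} read
\begin{equation}\label{rho0}
 \rho(\g_1,\g_2)=\frac bd\Bigl(\lb(\g_1)-\frac16\Bigr)
\end{equation}
if $c=0$, and, if $c>0$,
\begin{equation}\label{rho1}
\begin{split}
 \rho(\g_1,\g_2)={}&\frac ac\Bigl(\lb(\g_1)-\frac16\Bigr)
 +\frac dc\bigl(\lb(\g_1\g_2)-\lb(\g_2)\bigr)\\
 &-2S_{\g_1}\Bigl(\frac ac\Bigr)+2S_{1}\Bigl(\frac ac\Bigr).
\end{split}
\end{equation}

\noindent We shall rewrite these sums in terms of cusps. A nonzero column
$u=(u_1,u_2)^t\in\Zb^2$ represents the cusp $u_1/u_2$. Let $g(u)$ be the
greatest common divisor of its entries, and let $[u,v]=u_1v_2-u_2v_1$. When
$[u,v]\ne0$, the group
\[
 K(u,v)=\{(r,t)\in(\Qb/\Zb)^2\ ;\ ru+tv\in\Zb^2\}
\]
has order $|[u,v]|$, and we define the Dedekind sum
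\[
 s(u,v)=\sign[u,v]\sum_{K(u,v)}\Bb_1(r)\,\Bb_1(t).
\]
The following form of its classical properties is proved in Appendix A.

\begin{lemma}\label{ded}
Let $u,v\in\Zb^2$ with $n=[u,v]\neq0$.
\begin{itemize}
\item[$1^0$.] The sum $s(u,v)=-s(v,u)$ depends only on the cusps represented
by $u$ and $v$.
\item[$2^0$.] One has $\sum_{K(u,v)}\Bb_2(t)=g(u)^2/(6|n|)$.
\item[$3^0$.] If $u+v+w=0$, then
\[
 s(u,v)+s(v,w)+s(w,u)=\frac{g(u)^2+g(v)^2+g(w)^2}{12\,n}-\frac{\sign n}{4}.
\]
\end{itemize}
\end{lemma}

\noindent Let $u,u'$ be the columns of $\a$. The condition
$(y_1,y_2)\in K_\a$ means that $y_2u-y_1u'\in\Zb^2$. In $S_\a(m/n)$, call $r$
and $t$ the arguments of the two factors, so that $(y_1,y_2)=(nr,\,t-mr)$.
Then $(r,t)$ runs once through the pairs in $(\Qb/\Zb)^2$ with
$tu-r(mu+nu')\in\Zb^2$. Since $\Bb_2$ is even and $\Bb_1$ is odd, Lemma
\ref{ded} gives
\begin{equation}\label{ls}
 \lb(\a)=\frac{g(u)^2}{6\det\a}, \qquad
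 S_\a(P)=-s(\a\infty,\a P), \quad P\in\Qb .
\end{equation}
(The convention $\Bb_1(0)=-\frac12$ would add $\frac14$ to every $S_\a(P)$,
and so leave $\rho$ unchanged.)
\medskip

\noindent For a cusp $P\ne\a\infty$, consider the rational number
$\ell_\a(P)=\lb(\a)\cdot\a^{-1}(P)$. Apply the identity
$v_1/v_2-w_1/w_2=[v,w]/(v_2w_2)$ to $\a^{-1}v$ and $\a^{-1}w$. The second
entry of $\a^{-1}v$ being $[u,v]/\det\a$, we find
\begin{equation}\label{ell}
 \ell_\a(v)-\ell_\a(w)=\frac{g(u)^2\,[v,w]}{6\,[u,v]\,[u,w]} .
\end{equation}
Here $u$ may be replaced by any integral vector representing $\a\infty$. In
particular $\ell_\a-\ell_\b$ is a constant when $\a\infty=\b\infty$, and we
can define
\[
 W(\a,\b)=\begin{cases}
 \ell_\a(\b\infty)-\ell_\b(\a\infty)+2s(\a\infty,\b\infty)
   &\text{if }\a\infty\ne\b\infty,\\[2pt]
 \ell_\a-\ell_\b&\text{if }\a\infty=\b\infty .
 \end{cases}
\]
This function is antisymmetric, takes rational values, and by (\ref{ls})
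depends only on the images of $\a,\b$ in $\PGL^+(2,\Qb)$. For
$\g=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ with $c>0$,
we get from (\ref{ls})
\[
 W(\a,\a\g)=\frac ac\,\lb(\a)+\frac dc\,\lb(\a\g)-2S_\a\Bigl(\frac ac\Bigr).
\]
For $c=0$, evaluation of $\ell_\a-\ell_{\a\g}$ at the cusp $\a\g(0)$ gives
$W(\a,\a\g)=\frac bd\,\lb(\a)$. As $\lb(1)=\frac16$, formulae (\ref{rho0})
and (\ref{rho1}) merge into
\begin{equation}\label{rw}
 \rho(\g_1,\g_2)=W(\g_1,\g_1\g_2)-W(1,\g_2).
\end{equation}

\begin{proposition}\label{tri}
For all $\a,\b,\g\in\PGL^+(2,\Qb)$,
\[
 W(\a,\b)+W(\b,\g)+W(\g,\a)=-\frac1{2\pi}\Area(\a\infty,\b\infty,\g\infty).
\]
\end{proposition}

\begin{proof}
Suppose that two of the cusps coincide, say $\a\infty=\b\infty$. Then
$W(\a,\g)-W(\b,\g)$ is the constant $\ell_\a-\ell_\b=W(\a,\b)$, and both
sides vanish.

Otherwise, represent the three cusps by integral vectors $u,v,w$, scaled so
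that $u+v+w=0$, and let $n=[u,v]=[v,w]=[w,u]$. By (\ref{ell}),
$\ell_\a(v)-\ell_\a(w)=-g(u)^2/(6n)$, and cyclically. These terms cancel the
ones involving $g$ in Lemma \ref{ded}, $3^0$, so the left side equals
$-\frac12\sign n$. By antisymmetry we may assume $n>0$. The matrix with
columns $u,v$ then carries the triangle $(\infty,0,1)$, of area $\pi$, to
the given one.
\end{proof}

\noindent We arrive at Theorems 16 and 17 of~\cite{CM1}.

\begin{theorem}[Connes-Moscovici]\label{euler}
With the notation above:
\begin{itemize}
\item[$1^0$.] The cochain $\Re\tau$ is a cocycle representing
$e\in H^2(\SL(2,\Rb),\Rb)$, and $\Im\tau$ is a coboundary.
\item[$2^0$.] Formulae (\ref{rho0}) and (\ref{rho1}) define a rational
$2$-cocycle on $\PGL^+(2,\Qb)$ of class $e$. In particular $\rho$ represents
$e\in H^2(\PSL(2,\Qb),\Qb)$.
\end{itemize}
\end{theorem}

\begin{proof}
$1^0$. Integrating along geodesics, put
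$\psi(\g)=\int_{z_0}^{\g z_0}\xi\,dz$. By (\ref{three}) and the definition
of $\xi$,
\[
 \tau(\g_1,\g_2)=\int_{\g_1z_0}^{\g_1\g_2z_0}\xi\,dz-\psi(\g_2),
 \qquad d(\xi\,dz)=-\frac{dx\wedge dy}{2\pi y^2}.
\]
Stokes' formula on the triangle $(z_0,\g_1z_0,\g_1\g_2z_0)$ gives
\begin{equation}\label{tt}
 \tau=-A_{z_0}+\cb\psi .
\end{equation}

\noindent $2^0$. Put $\varphi(\g)=W(1,\g)\in\Qb$. By (\ref{rw}), Proposition
\ref{tri} for the triple $(1,\g_1,\g_1\g_2)$ gives
\begin{equation}\label{rr}
 \rho=-A_\infty+\cb\varphi ,
\end{equation}
which proves the assertion.
\end{proof}

\section*{Appendix A -- The three-term law}

We prove Lemma \ref{ded}. The method, which consists in summing an identity
between Bernoulli functions over a finite group, is a known one,
cf.~\cite{HWZ}. We use the elementary multiplication formula
\[
 \sum_{t'\in\Qb/\Zb,\ mt'=t}\Bb_k(t')=m^{1-k}\,\Bb_k(t),
 \qquad k=1,2,\quad m\ge1 .
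\]

\begin{proof}[Proof of Lemma \ref{ded}]
$1^0$. Antisymmetry is clear, and $s(-u,v)=s(u,v)$ because $\Bb_1$ is odd.
For $m\ge1$, a pair $(r,t)$ lies in $K(mu,v)$ exactly when $(mr,t)$ lies in
$K(u,v)$. The multiplication formula therefore gives $s(mu,v)=s(u,v)$.
\smallskip

\noindent $2^0$. The homomorphism $(r,t)\mapsto t$ on $K(u,v)$ has kernel of
order $g(u)$, so its image is the subgroup of $\Qb/\Zb$ of order
$m=|n|/g(u)$. The sum of $\Bb_2$ over this subgroup is $1/(6m)$.
\smallskip

\noindent $3^0$. For $t_1+t_2+t_3=0$ in $\Qb/\Zb$, with indices taken
modulo $3$, we claim that
\[
 \sum_i\Bb_1(t_i)\,\Bb_1(t_{i+1})+\frac12\sum_i\Bb_2(t_i)=
 \begin{cases}\frac14&\text{if }t_1=t_2=t_3=0,\\ 0&\text{otherwise.}\end{cases}
\]
Indeed $\Bb_1^2=\Bb_2+\frac1{12}$ away from $0$. If no $t_i$ vanishes, then
$\sum_i\Bb_1(t_i)=\pm\frac12$, and the claim follows by squaring. For a
triple $(0,t,-t)$ with $t\ne0$ the left side is
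$-\Bb_1(t)^2+\Bb_2(t)+\frac1{12}=0$. For $(0,0,0)$ it is $\frac14$.

Now sum this identity over the finite group $T$ of those triples for which
$t_1v-t_2u\in\Zb^2$. The definition of $T$ is cyclically symmetric, since
\[
 t_1v-t_2u\equiv t_2w-t_3v\equiv t_3u-t_1w \pmod{\Zb^2}.
\]
The map $(t_1,t_2,t_3)\mapsto(-t_2,t_1)$ identifies $T$ with $K(u,v)$. Hence
\[
 \sum_T\Bb_1(t_1)\,\Bb_1(t_2)=-\sign n\cdot s(u,v), \qquad
 \sum_T\Bb_2(t_1)=\frac{g(u)^2}{6|n|},
\]
and cyclically. Multiplying the summed identity by $\sign n$ yields $3^0$.
\end{proof}

\section*{Appendix B -- The cocycle $\rho$ as a period}

This appendix is not needed for Theorems \ref{main} and \ref{euler}. It
recovers the link, established in~\cite[\S 4]{CM1}, between $\rho$ and the
periods of $\mu$. For $f\in\Mc_2$ with constant term $a_0(f)$, let
\[
 I(f)(z)=a_0(f)\,z-\int_z^{i\infty}\bigl(f(\zeta)-a_0(f)\bigr)\,d\zeta ,
\]
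a primitive of $f$. The regularized period cocycle on $\PGL^+(2,\Qb)$ is
\begin{align*}
 \theta(\g_1,\g_2)&=\tau(\g_1,\g_2)-I(\mu_{\g_1}|\g_2-\mu_{\g_1})(z_0)\\
 &=I(\mu_{\g_1})(\g_2z_0)-I(\mu_{\g_1}|\g_2)(z_0).
\end{align*}
Differentiating the last expression shows that it is independent of $z_0$.
We identify its real part by adapting the familiar argument that a function
on $\G(1)$ is determined by its coboundary (cf.~\cite{As,KM}).

\begin{proposition}
One has $\Re\theta=\rho$.
\end{proposition}

\begin{proof}
By (\ref{three}),
$\mu_{\g_1}|\g_2-\mu_{\g_1}=\mu_{\g_1\g_2}-\mu_{\g_1}-\mu_{\g_2}$, so
$\theta-\tau$ is a coboundary. By (\ref{tt}) and (\ref{rr}) there is thus a
real function $\kappa$ on $\PGL^+(2,\Qb)$ with $\Re\theta-\rho=\cb\kappa$.
We show that $\kappa=0$.

If $\g_1\in\G(1)$, then $\mu_{\g_1}=0$, $K_{\g_1}=0$ and
$\lb(\g_1\g_2)=\lb(\g_2)$, so both $\theta$ and $\rho$ vanish at
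$(\g_1,\g_2)$. Hence $\kappa$ is a homomorphism on $\G(1)$, and it is zero
there because $\G(1)$ is generated by elements of finite order. It follows
that $\kappa$ is left $\G(1)$-invariant.

If $\g_2=\left(\begin{smallmatrix}a&b\\0&d\end{smallmatrix}\right)$, letting
$z_0\to i\infty$ gives $\theta(\g_1,\g_2)=\frac bd\,a_0(\mu_{\g_1})$. Now
$a_0(\mu_\g)=\lb(\g)-\frac16$, since both sides are left $\G(1)$-invariant
and they agree on $B$ by (\ref{mub}) and (\ref{ls}). Comparing with
(\ref{rho0}), we see that $\kappa$ is a homomorphism on $B$. It vanishes on
unipotent elements, each of which has a positive power in $\G(1)$.

Finally let $h$ be diagonal and
$J=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$, so that
$hJ=Jh^{-1}$ in $\PGL^+(2,\Qb)$. By (\ref{rho1}) and (\ref{ls}),
$\rho(h,J)=0$. Taking $z_0=i$ gives
$\theta(h,J)=I(\mu_h-\mu_{h^{-1}})(i)$. This is purely imaginary, because
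$\mu_h$ and $\mu_{h^{-1}}$ are real on the imaginary axis. Therefore
\[
 \kappa(h)=\kappa(hJ)=\kappa(h^{-1})=-\kappa(h).
\]
So $\kappa$ vanishes on $B$, and hence on $G=\G(1)B$.
\end{proof}

\end{document}
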